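\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{cite}
\usepackage{geometry}
\numberwithin{equation}{section}

\newcommand{\veps}{\varepsilon}
\newcommand{\Wr}{\mathrm{Wr}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\als}{\tilde{\alpha}_s}

\allowdisplaybreaks

\begin{document}

\begin{center}
{\large\bf An exact dilaton background for the heavy-quark mass\\ in soft-wall holographic models}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The linear dilaton has been proposed as the holographic image of a heavy-quark mass $m$ on the grounds of its
Hydrogen-like spectrum. We replace this approximate matching by an exact one. A dilaton is constructed for which
the holographic vector correlator equals the massive quark loop at all momenta. It is unique, depends on no
parameter other than $m$, and is built from the Painlev\'e~III function of the Ising model. The background function
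behaves as $-3m^2z^2$ near the boundary and as $-4mz$ in the infrared. The corresponding holographic potentials are
also found for the scalar, pseudoscalar and twist-2 spin-$J$ currents. We then add a static interquark potential and
prove that the non-relativistic limit gives the Schr\"odinger spectrum, including the Bohr levels at arbitrary weak
coupling. The vector decay constants obey the Van Royen--Weisskopf formula with its correct coefficient.
\end{abstract}

\bigskip

\section{Introduction}

The Soft-Wall (SW) holographic model~\cite{son2,andreev} describes mesons by fields in AdS$_5$ whose action is
weighted by a dilaton background $e^{f(z)}$. For massless quarks the model has a well-defined starting point. When
the confinement scale is switched off, $f=0$, the holographic correlator of vector currents coincides with the free
quark loop~\cite{son1,pom}. Confinement is then a deformation of a background that is already correct for free quarks.
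Models of heavy quarkonia have lacked such a starting point.

Afonin and Solomko~\cite{AS} proposed a universal recipe in which the quark mass $m$ enters through the linear
background $f=2cz$. Their vector spectrum,
\begin{equation}
\label{spAS}
M_{n,l}^2=c^2-\frac{c^2}{4(n+l+3/2)^2},
\end{equation}
was compared with the spectrum produced by one-gluon exchange,
\begin{equation}
\label{bohr}
M_{n,l}^2=4m^2-\frac{\als^2m^2}{(n+l+1)^2},\qquad \als=\frac43\alpha_s,
\end{equation}
and this led them to the identification $c=2m$. The matching is only approximate. It forces $\als=1$, the
denominators remain different, and the normalization of the decay constants was left open.

Other treatments of heavy flavors are mostly guided by data. Grigoryan, Hohler and Stephanov~\cite{GHS} used a
piecewise holographic potential with a dip, in which the AdS barrier is switched off and a constant is switched on at a
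fitted value of $z$. Later models employ an ultraviolet cutoff~\cite{braga}, non-quadratic
dilatons~\cite{MCV,MCDV}, or potentials designed to give non-linear Regge trajectories~\cite{wkb,nonlin}.
A recent neural-network reconstruction of the dilaton describes the vector masses and decay constants with RMS
deviations of $1.26\%$ for charmonium and $3.32\%$ for bottomonium~\cite{NN}. Heavy-quark scaling laws have been obtained in the
light-front version of the SW model~\cite{gutsche}, and the Van Royen--Weisskopf formula~\cite{VRW} has been used as
an input for extracting quark masses from holographic spectra~\cite{segre}. To our knowledge, no background has been
given that reproduces the correlator of free massive quarks.

In the present work we construct this background and show that it is unique. The result is Eq.~\eqref{main}.
It confirms the idea of Ref.~\cite{AS} that the quark mass is tied to a linear dilaton with $|c|=2m$. The linear
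behavior, however, holds only in the infrared, has the opposite sign, and is accompanied by a logarithm.
The Coulomb interaction becomes an independent ingredient with a free coupling. Once it is added, the
non-relativistic limit yields~\eqref{bohr} itself, together with the absolute values of the decay constants.
Our results are analytical. We perform no fit and make no claim to improve the numerical accuracy of the fits just mentioned.

Several ingredients of the construction are known. A dilaton that is linear in the infrared produces a continuum with a
gap~\cite{CMT,cont}. General methods for recovering a background from a correlator have been developed using Pad\'e
approximants~\cite{FPV} and inverse scattering~\cite{invscat}. The Painlev\'e function we need is that of
Refs.~\cite{WMTB,MTW}, and the linear problem of Section~3 is a form of its standard Lax pair~\cite{FN,JM}.
We also use Darboux transformations, reviewed in~\cite{baye}. What is new is the explicit solution for the massive
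quark loop and the non-relativistic limit that follows from it.

Section~2 sets up the problem and shows where the linear dilaton falls short. An auxiliary linear problem is solved in
Section~3 and used in Section~4 to obtain the background. Other spins are treated in Section~5, and the interquark
potential is included in Section~6. We conclude in Section~7. The error estimates for the non-relativistic limit are
proved in the Appendix.

\section{The linear SW model and the massive quark loop}

The current $J_\mu=\bar Q\gamma_\mu Q$ is dual to a gauge field with the action
\begin{equation}
\label{act}
S=-\frac{1}{4g_5^2}\int d^5x\sqrt{g}\,e^{f(z)}F_{MN}F^{MN},\qquad g_5^2=\frac{6\pi^2}{N_c},\qquad f(0)=0,
\end{equation}
in the Poincar\'e patch of AdS$_5$ with unit radius. The value of $g_5$ is the usual one, fixed by the parton logarithm
for a single flavor. We write the bulk-to-boundary propagator as $\psi/\chi$, where $\chi=(e^f/z)^{1/2}$. Then
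\begin{equation}
\label{eom}
-\psi''+V\psi=s\psi,\qquad V=\frac{\chi''}{\chi},\qquad s=-Q^2,
\end{equation}
where $\psi$ is square integrable at infinity and $\psi\simeq z^{-1/2}$ at $z\to0$. With the notation
$\Wr(\psi,\chi)=\psi\chi'-\psi'\chi$, the standard expression for the correlator~\cite{son1,pom} reads
\begin{equation}
\label{corr}
g_5^2\,\Pi(Q^2)=\left.\frac{\Wr(\psi,\chi)}{Q^2}\right|_{z\to0}.
\end{equation}
Its logarithmic divergence does not depend on $Q$, so $\Pi$ is defined up to one additive constant.

Let $\phi\simeq z^{3/2}/2$ be the regular solution of~\eqref{eom}, so that $\Wr(\psi,\phi)=1$, and let $\mu$ be the
spectral measure associated with $\phi$~\cite{GZ}. The Green function is $\phi(z_<)\psi(z_>)$, hence
$\mathrm{Im}\,\psi=\pi\phi\,d\mu/ds$ on the cut. Substitution into~\eqref{corr} gives
\begin{equation}
\label{mu}
\frac{d\mu}{ds}=\frac{g_5^2}{\pi}\,\mathrm{Im}\left[s\,\Pi(-s-i0)\right].
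\end{equation}
An isolated level contributes $F_n^2/(Q^2+M_n^2)$ to $\Pi$, where $\langle0|J_\mu|n\rangle=F_nM_n\epsilon_\mu$ and
\begin{equation}
\label{Fdef}
g_5^2M_n^2F_n^2=\left(\int_0^\infty\phi^2\,dz\right)^{-1}_{s=M_n^2}.
\end{equation}

From now on we set
\begin{equation}
\label{not}
c=2m,\qquad x=cz,\qquad Q=c\sinh\beta,\qquad \kappa=\cosh\beta=\sqrt{1+Q^2/c^2}.
\end{equation}
The textbook one-loop correlator of free massive quarks is
\begin{multline}
\label{loop}
\Pi_{\text{loop}}(Q^2)-\Pi_{\text{loop}}(0)=-\frac{N_c}{2\pi^2}\int_0^1dt\,t(1-t)\ln\left[1+t(1-t)\frac{Q^2}{m^2}\right]\\
=\frac{1}{g_5^2}\left[\frac56-\beta\coth\beta+\frac{\beta\coth\beta-1}{2\sinh^2\beta}\right].
\end{multline}
Its imaginary part is $\frac{N_c}{24\pi}\,v(3-v^2)$, where $v=\sqrt{1-c^2/s}$ is the quark velocity.

For comparison, take $f=2cz$. The flux $j=-\Wr(\psi,\chi)$ obeys $j'=Q^2\chi\psi\simeq Q^2/z$ and
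$(j'/\chi^2)'=Q^2j/\chi^2$. The relevant solution is
$j\propto e^{(1-\kappa)x}\,U\!\left(\frac12-\frac1{2\kappa},1,2\kappa x\right)$, with $U$ the Tricomi function.
Its logarithmic expansion at the origin gives
\begin{equation}
\label{lin}
\text{Linear SW:}\qquad g_5^2\,\Pi(Q^2)=-\ln\kappa-\frac{\Gamma'}{\Gamma}\!\left(\frac12-\frac1{2\kappa}\right)+\text{Const}.
\end{equation}
The term $\ln\kappa$ is present in the propagator of Ref.~\cite{AS} but is absent from the correlator quoted there.
The linear model therefore does contain the parton logarithm. However, \eqref{lin} also has a massless pole
$4c^2/Q^2$, a known consequence of a growing background~\cite{son3}, and a term $\pi^2c/(4Q)$ at large $Q$.
Neither occurs in~\eqref{loop}. Our task is to find the function $f$ for which~\eqref{corr} equals~\eqref{loop}.

\section{An auxiliary linear problem}

In Sections~3--5 we use units $c=1$, so that $Q^2=\kappa^2-1$. We rely on the following result of
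Refs.~\cite{WMTB,MTW}. The Painlev\'e~III equation
\begin{equation}
\label{P3}
\eta''=\frac{\eta'^2}{\eta}-\frac{\eta'}{x}+\eta^3-\frac1\eta
\end{equation}
has a solution that is smooth and positive for all $x>0$, with the asymptotics
\begin{align}
\label{etainf}
\eta&=1-\frac2\pi K_0(2x)+\Or(e^{-4x}), && x\to\infty,\\
\label{eta0}
\eta&=x\Omega+\Or(x^5\Omega^3),\qquad \Omega\equiv-\ln\frac x4-\gamma_E, && x\to0.
\end{align}
Both expansions can be differentiated, as is seen by integrating~\eqref{P3} once in the form
$(x\eta'/\eta)'=x(\eta^2-\eta^{-2})$. We introduce
\begin{equation}
\label{WA}
W=\frac{\eta'+1-\eta^2}{2\eta},\qquad A=W+\eta,\qquad b_\pm=\frac12\pm xW.
\end{equation}
Equation~\eqref{P3} is equivalent to
\begin{equation}
\label{sys}
\eta'=2W\eta+\eta^2-1,\qquad b_+'=-b_-'=\frac{b_-}{\eta}-\eta b_+,
\end{equation}
and these equations imply
\begin{equation}
\label{sys2}
(\eta b_+)'=2W\eta b_+-2xW,\qquad \left(\frac{b_-}{\eta}\right)'=2xW-2W\frac{b_-}{\eta}.
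\end{equation}
At infinity $W$ and $W'$ are $\Or(e^{-2x})$, while at the origin
\begin{equation}
\label{W0}
W=\frac1{2x}-\frac{x\Omega}{2}+\Or(x^3\Omega^2),\qquad A=\frac1{2x}+\frac{x\Omega}{2}+\Or(x^3\Omega^2).
\end{equation}

Consider the linear system
\begin{equation}
\label{L1}
p'=Wp-\kappa q,\qquad q'=-Wq-\kappa p.
\end{equation}
For $\mathrm{Re}\,\kappa>-1$, the Volterra iteration for $e^{\kappa x}(p\pm q)$ starting from infinity converges.
It defines a solution, analytic in $\kappa$, such that
\begin{equation}
\label{jost}
p,\;q=\sqrt{\frac{\pi(\kappa+1)}{2}}\;e^{-\kappa x}\left[1+\Or(e^{-2x})\right],\qquad x\to\infty.
\end{equation}
The error terms in this Section are locally uniform in complex $\kappa$ and can therefore be differentiated with respect to $\kappa$.

This solution also satisfies a differential equation in $\kappa$,
\begin{equation}
\label{L2}
\partial_\kappa p=-xq+b_+\frac{\kappa p-\eta q}{\kappa^2-1},\qquad
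\partial_\kappa q=-xp+b_-\frac{\kappa q-p/\eta}{\kappa^2-1}.
\end{equation}
To prove this, we write the matrices of the systems~\eqref{L1} and~\eqref{L2} as
\begin{equation}
\mathsf{L}=W\sigma_3-\kappa\sigma_1,\qquad \mathsf{K}=-x\sigma_1+\frac{\mathsf{M}}{\kappa^2-1},\qquad
\mathsf{M}=\begin{pmatrix}\kappa b_+&-\eta b_+\\-b_-/\eta&\kappa b_-\end{pmatrix},
\end{equation}
where $\sigma_i$ are the Pauli matrices. The compatibility condition
$\partial_\kappa\mathsf{L}-\mathsf{K}'+[\mathsf{L},\mathsf{K}]=0$ takes the form
\begin{equation}
\mathsf{M}'=[\mathsf{L},\mathsf{M}]-(\kappa^2-1)\,xW\,[\sigma_3,\sigma_1].
\end{equation}
Its diagonal entries are the second equation in~\eqref{sys} and its off-diagonal entries are~\eqref{sys2}.
Thus $(\partial_\kappa-\mathsf{K})(p,q)^T$ again solves~\eqref{L1}. By~\eqref{jost} its leading terms at infinity cancel,
and the remainder is $\Or(xe^{-(\kappa+2)x})$. No non-zero solution of~\eqref{L1} decays that fast, which
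proves~\eqref{L2}. Regularity of~\eqref{L2} at $\kappa=1$ then requires
\begin{equation}
\label{k1}
p(x,1)=\eta\,q_1,\qquad q_1'=-Aq_1,\qquad q_1\equiv q(x,1).
\end{equation}

We now determine the behavior at the origin. Let $\vartheta=\exp\int W\,dx$ be normalized by
$\vartheta=x^{1/2}[1+\Or(x^2\Omega)]$. The functions $\hat p=p/\vartheta$ and $\hat q=\vartheta q$ obey
\begin{equation}
\label{hat}
\hat p'=-\kappa\vartheta^{-2}\hat q,\qquad \hat q'=-\kappa\vartheta^2\hat p.
\end{equation}
Integrating inward from infinity, we see that $p,q>0$ for $\kappa\geq0$. Iterating~\eqref{hat} from the origin, we get
\begin{equation}
\label{small}
q=x^{-1/2}\left[C+\Or(x^2\Omega)\right],\qquad p=x^{1/2}\left[\kappa C\Omega+D+\Or(x^2\Omega^2)\right],
\end{equation}
with $C$ and $D$ analytic in $\kappa$. Since $b_-=\Or(x^2\Omega)$, substitution into~\eqref{L2} yields
\begin{equation}
\frac{dC}{d\kappa}=0,\qquad \frac{dD}{d\kappa}=-C+\frac{\kappa D}{\kappa^2-1}.
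\end{equation}
The homogeneous solution $\sqrt{\kappa^2-1}$ is not analytic at $\kappa=1$. This leaves $D=-C\beta\sinh\beta$,
which equals $C\sqrt{1-\kappa^2}\arccos\kappa$ for $-1<\kappa<1$.

On this interval the combination $p(x,\kappa)q(x,-\kappa)+p(x,-\kappa)q(x,\kappa)$ is independent of $x$ by~\eqref{L1}.
It equals $\pi\sqrt{1-\kappa^2}$ at infinity and $C[D(\kappa)+D(-\kappa)]=\pi C^2\sqrt{1-\kappa^2}$ at the origin.
As $q_1>0$, we conclude that
\begin{equation}
\label{CD}
C=1,\qquad D=-\beta\sinh\beta.
\end{equation}
The connection between the two ends of the half-line is thus elementary, although the coefficients of~\eqref{L1} are not.

\section{The exact background in the vector case}

Define
\begin{equation}
T(x,\kappa)=\frac{\kappa p-\eta q}{\kappa^2-1}.
\end{equation}
By~\eqref{k1} this function is analytic at $\kappa=1$. From~\eqref{sys} and~\eqref{L1} we obtain
\begin{equation}
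\label{qT}
q'=-Aq-Q^2T,\qquad T'=AT-q.
\end{equation}
Equations~\eqref{small} and~\eqref{CD} give
\begin{equation}
\label{T0}
T=x^{1/2}\left[\Omega-\beta\coth\beta+\Or(x^2\Omega^2)\right],\qquad x\to0,
\end{equation}
while $T/q\to1/(\kappa+1)$ at infinity. The function $T$ is positive for $\kappa\geq0$. Indeed, $T=\eta q$ at $\kappa=0$, and
$q_1T=\int_x^\infty q_1q\,dx$ for $\kappa>0$ by~\eqref{qT}.

At $\kappa=1$ the ratio $h=T/q$ is the only solution of $h'=2Ah-1$ that is bounded at infinity.
Using~\eqref{sys} and~\eqref{sys2} one checks that this solution is
\begin{equation}
\label{h}
h=\eta b_++x(\eta^2-1).
\end{equation}

We need one more function of $x$, the solution of the Riccati equation
\begin{equation}
\label{ric}
\delta'+2A\delta+\delta^2=\omega,\qquad \delta(0)=0.
\end{equation}
The vector current will require $\omega=1/2$. For later use we allow any $\omega\geq0$, as well as $\omega=-1$, and put
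$a=\sqrt{1+\omega}$. By~\eqref{qT}, the ratio $-q/T$ taken at $\kappa=a$ solves the differential equation. The
solution that vanishes at the origin follows by a quadrature,
\begin{equation}
\label{delta}
\delta=\left[-\frac qT+\frac{1}{T^2\int_0^xT^{-2}dx}\right]_{\kappa=a}.
\end{equation}
The integral converges by~\eqref{T0}, and the singular parts of the two terms cancel. Since $T>0$, the function $\delta$ is smooth on the whole half-line.
Equation~\eqref{ric} shows that $\delta=\omega x/2+\Or(x^3\Omega)$, that $\delta>0$ for $\omega>0$, and that
$\delta\equiv0$ for $\omega=0$. At infinity~\eqref{delta} gives
\begin{equation}
\label{dinf}
\delta=a-1+\Or(e^{-2x})\quad(\omega>0),\qquad \delta=-1+\frac1x+\Or(x^{-2})\quad(\omega=-1).
\end{equation}

Now set
\begin{equation}
\label{psi}
\psi=q+\delta\,T,\qquad B=A+\delta.
\end{equation}
With the help of~\eqref{ric}, the system~\eqref{qT} becomes
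\begin{equation}
\label{psiT}
\psi'=-B\psi+(\omega-Q^2)T,\qquad T'=BT-\psi.
\end{equation}
Eliminating $T$, we arrive at the Schr\"odinger equation~\eqref{eom} with $V=B^2-B'-\omega$. By~\eqref{sys}
and~\eqref{ric} this potential is
\begin{equation}
\label{V}
V=1+u(x),\qquad u=W^2-W'-2\delta'.
\end{equation}
The solution~\eqref{psi} has the required behavior at both ends,
\begin{equation}
\label{N}
\psi\underset{x\to0}{\simeq}x^{-1/2},\qquad \psi\underset{x\to\infty}{\simeq}N(\kappa)\,e^{-\kappa x},\qquad
N(\kappa)=\sqrt{\frac\pi2}\,\frac{\kappa+a}{\sqrt{\kappa+1}}.
\end{equation}

For $\omega\geq0$ we define the background by the solution at $Q=0$, namely $\chi=\psi(x,1)=q_1(1+\delta\,h)$. It is positive
and satisfies $\chi''=V\chi$, as~\eqref{eom} demands. From~\eqref{psiT},
\begin{equation}
\Wr(\psi,\chi)=\omega\,T(x,1)\,\psi+(Q^2-\omega)\,T(x,\kappa)\,\chi.
\end{equation}
Taking $x\to0$ and using~\eqref{T0}, we find
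\begin{equation}
\label{Pi}
g_5^2\,\Pi(Q^2)=\Omega-\beta\coth\beta+\omega\,\frac{\beta\coth\beta-1}{\sinh^2\beta}.
\end{equation}
The first term is the $Q$-independent divergence. For $\omega=1/2$ we have $g_5^2\Pi(0)=\Omega-5/6$, and
$\Pi(Q^2)-\Pi(0)$ is identical to~\eqref{loop}.

This is our main result: {\it the action~\eqref{act} with the background
\begin{equation}
\label{main}
f(z)=\int_0^{x}\left(\frac1t-2A(t)\right)dt+2\ln\left[1+\delta(x)\,h(x)\right],\qquad x=2mz,
\end{equation}
where $A$, $h$ and $\delta$ are given by~\eqref{WA}, \eqref{h} and~\eqref{ric} with $\omega=1/2$, reproduces the
correlator of free quarks of mass $m$ at all $Q^2$.}

The background is unique among all $f\in C^2(0,\infty)$ with $f(0)=0$ for which $f'$ is bounded and $zf''$ is integrable
near $z=0$. This class includes the linear, quadratic and shifted dilatons of Ref.~\cite{AS}. To prove uniqueness we use
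Theorem~5.1 of Ref.~\cite{eck}. It states that an operator $-\partial_z^2+\ell(\ell+1)/z^2+V_1(z)$, with $\ell>-1/2$ and
$z|V_1|$ integrable near the origin, is determined by the spectral measure of its regular solution. In our class
$\ell=1/2$ and $V_1=f''/2+f'^2/4-f'/(2z)$, so the theorem applies. By~\eqref{mu}, any background with the
correlator~\eqref{loop} must therefore have the potential~\eqref{V}. Its function $\chi$ can then differ from ours only by a
multiple $\tau\phi$ of the regular solution at $s=0$. Such a term adds $\tau/Q^2$ to~\eqref{corr}, whence $\tau=0$.

The limiting forms of~\eqref{main} are instructive. At small $x$ the integral equals $-x^2\Omega/2-x^2/4$ and
$2\delta h=x^2(\Omega-1)/2$, up to $\Or(x^4\Omega^2)$, so the logarithms cancel. At large $x$ we have
$e^f\simeq N(1)^2xe^{-2x}$. In physical units,
\begin{align}
\label{fUV}
f&=-3m^2z^2+\Or\!\left(m^4z^4\ln^2mz\right), && mz\to0,\\
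\label{fIR}
f&=-4mz+\ln(2mz)+\ln\frac{\pi\left(1+\sqrt{3/2}\right)^2}{4}+o(1), && mz\to\infty.
\end{align}
The first expansion admits an independent check. The quadratic background $f=-\lambda^2z^2$ gives
$\Pi\propto\ln Q^2+2\lambda^2/Q^2+\dots$, while~\eqref{loop} gives $\Pi\propto\ln Q^2+6m^2/Q^2+\dots$. They agree
precisely for $\lambda^2=3m^2$.

The logarithm in~\eqref{fIR} cancels the AdS factor $1/z$. As a consequence $V=4m^2+\Or(e^{-4mz})$ in the infrared, with
neither the barrier $3/(4z^2)$ nor a Coulomb tail. In the linear SW model these two terms survive, and they are
responsible for the $3/2$ in~\eqref{spAS} and for the condition $\als=1$. The replacement of the AdS barrier by a constant, which was
introduced by hand in Ref.~\cite{GHS}, is thus already required by the free quark loop.

\section{Extension to arbitrary integer spin}

For other currents we use the formulation with a $z$-dependent 5D mass discussed in Ref.~\cite{AS}. A field of spin
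$J$ in pure AdS$_5$ obeys the equation $-\psi''+V\psi=s\psi$ if
\begin{equation}
\label{meff}
m_{5,\text{eff}}^2=z^2V-(J-2)^2+\frac14.
\end{equation}
An operator of dimension $\Delta$ requires $V\simeq(\nu^2-1/4)/z^2$ near the boundary, with $\nu=\Delta-2$.
We normalize the solutions by $\psi\simeq x^{1/2-\nu}$ and $\phi\simeq x^{1/2+\nu}/(2\nu)$. The spectral density of the
operator is then $d\mu/ds$ up to a constant factor.

Above threshold $\kappa=-ik$, where $k=\sqrt{s-1}$. Since $\Wr(\psi,\phi)=1$, the regular solution oscillates at infinity
with amplitude $1/(k|N|)$. The continuum normalization of sine waves then gives
\begin{equation}
\label{dens}
\frac{d\mu}{ds}=\frac k\pi\,|N(-ik)|^2.
\end{equation}
For the potentials~\eqref{V} this equals $v(s+\omega)/2$. There are no levels below threshold, because the decaying
solution $\psi$ is not square integrable at the origin.

These potentials have $\nu=1$, since $V=3/(4x^2)+\Or(1)$ by~\eqref{sys} and~\eqref{W0}. At infinity, Eqs.~\eqref{ric} and~\eqref{dinf} give
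$u=\Or(e^{-2x})$ for $\omega\geq0$ and $u=2/x^2+\Or(x^{-3})$ for $\omega=-1$.
The function $\psi(x,0)$ is positive in both cases. For $\omega\geq0$ it equals $q(1+\delta\eta)$ and tends to a non-zero constant.
For $\omega=-1$ it obeys $\psi'=-B\psi$ and decays as $1/x$. The regular solution at threshold,
$\phi_0=\psi\int_0^x\psi^{-2}dx$, is therefore positive and grows as $x^{l+1}$, with $l=0$ and $l=1$ respectively.
In particular, there is no level at threshold.

Higher spins are reached by repeating the Darboux transformation
\begin{equation}
\label{darb}
L=\frac{\phi_0'}{\phi_0},\qquad \tilde u=u-2L'=2L^2-u,\qquad \tilde\psi=\frac{L\psi-\psi'}{2\nu},\qquad
\tilde\phi_0\propto\frac1{\phi_0}\int_0^x\phi_0^2\,dx.
\end{equation}
We have $L=(\nu+1/2)/x+\Or(x)$ at the origin and $L=(l+1)/x+\Or(x^{-2})$ at infinity. Hence each step raises both $\nu$
and $l$ by one and keeps $\phi_0$ positive. The resulting potentials are smooth and satisfy
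\begin{equation}
\label{ul}
u\underset{x\to0}{=}\frac{\nu^2-1/4}{x^2}+\Or(1),\qquad u\underset{x\to\infty}{=}\frac{l(l+1)}{x^2}+\Or(x^{-3}).
\end{equation}
Moreover $\tilde N=\kappa N/(2\nu)$, so each step multiplies the density~\eqref{dens} by $(s-1)/(4\nu^2)$.

Let us compare this with free quarks. The pseudoscalar and scalar densities are the familiar $sv$ and $sv^3$. For the
twist-2 operator $\bar Q\gamma_{\{\mu_1}D_{\mu_2}\cdots D_{\mu_J\}}Q$ we work in the rest frame of the pair and contract
with a spatial, symmetric and traceless polarization tensor $\epsilon$. If $\mathbf n$ is the direction of the quark,
the amplitude is proportional to
\begin{equation}
k^{J-1}\,\epsilon_{i\,i_2\dots i_J}\,n^{i_2}\cdots n^{i_J}\,j^i,\qquad
\sum_{\text{spins}}j^ij^{r*}=2s\left(\delta^{ir}-n^in^r\right)+8m^2n^in^r,
\end{equation}
where $j^i$ is the matrix element of the vector current. The vector multiplying $j^i$ has the radial component
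$Y=\epsilon_{i_1\dots i_J}n^{i_1}\cdots n^{i_J}$, a spherical harmonic of degree $J$. Its tangential component is
$\nabla_{\mathbf n}Y/J$, whose mean square is $(J+1)/J$ times that of $Y$. Including the phase-space factor $v$ and
setting $4m^2=1$, we obtain the density
\begin{equation}
\label{densJ}
v\,(s-1)^{J-1}\left(s+\frac{J}{J+1}\right).
\end{equation}
All these densities are reproduced exactly, up to the normalization of the operator, by the following choices.
\begin{center}
\begin{tabular}{lcccc}
\hline
Operator & $\omega$ & Steps~\eqref{darb} & $\Delta=\nu+2$ & $l$\\
\hline
$\bar Qi\gamma_5Q$ & $0$ & $0$ & $3$ & $0$\\
$\bar QQ$ & $-1$ & $0$ & $3$ & $1$\\
twist 2, spin $J\geq1$ & $J/(J+1)$ & $J-1$ & $J+2$ & $J-1$\\
\hline
\end{tabular}
\end{center}
Each potential is unique by the theorem quoted in Section~4.

According to~\eqref{ul}, the barrier is governed by the operator dimension in the ultraviolet and by the lowest orbital
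momentum of the quark pair in the infrared. This removes the difficulty with higher spins met in Ref.~\cite{AS}.
There the linear dilaton generates a term $(2J-3)c/z$, which is repulsive for $J\geq2$, and the orbital momentum
in~\eqref{spAS} was introduced through a separate prescription for $\Delta$.

\section{Heavy quarkonia in the non-relativistic limit}

So far nothing has been assumed beyond the holographic dictionary. To describe bound states we add a static interquark
potential $V_s(r)$. This step is a model prescription,
\begin{equation}
\label{model}
V(z)=4m^2\left[1+u(2mz)\right]+4m\,V_s\big(r(z)\big),\qquad r(z)=\frac1m\max\{2mz-x_0,\,1\}.
\end{equation}
The factor $4m$ is the usual conversion from energy to mass squared (cf.~\cite{traw}). The slope $dr/dz=2$ is dictated by
$s-4m^2=4\mathbf p^2$, where $\mathbf p$ is the quark momentum. Freezing $r$ at $1/m$ keeps the added term bounded near the
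boundary.

The shift $x_0$ is fixed by the free theory. In the vector channel $\partial_\kappa\psi$ at $\kappa=0$ solves the threshold
equation and has no $x^{-1/2}$ term, so it is proportional to $\phi_0$. The condition $\Wr(\psi,\phi_0)=1$ gives
$\phi_0=-\partial_\kappa\psi/N(0)^2$. From~\eqref{N} with $a=\sqrt{3/2}$ we then have
\begin{equation}
\label{phi0}
N_0\,\phi_0=x-x_0+\Or(xe^{-2x}),\qquad N_0^2\equiv N(0)^2=\frac{3\pi}{4},\qquad
x_0=\frac{N'(0)}{N(0)}=\sqrt{\frac23}-\frac12.
\end{equation}
A slow quark pair thus sees the region near the AdS boundary as a node of its wave function at $x=x_0$. This point plays the role of $r=0$.

To define the non-relativistic limit, let $\veps$ be the typical quark velocity and write
\begin{equation}
\label{scal}
V_s(r)=m\veps^2\,w(\rho),\qquad \rho=m\veps r,\qquad w(\rho)=-\frac{\alpha_0}{\rho}+w_1(\rho),\qquad \als=\alpha_0\veps.
\end{equation}
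Here $\alpha_0\geq0$, and $w_1$ is any function that is continuous on $[0,\infty)$ and bounded below. The Coulomb, linear
and Cornell potentials are all of this form. We let $\veps\to0$ at fixed $w$. Denote by $E_{n,l}=m\veps^2e_{n,l}$ the
levels of $\mathbf p^2/m+V_s(r)$ below the essential spectrum, and by $\Psi_n$ the normalized $S$-wave functions.
Their radial parts are proportional to $y_n(\rho)/\rho$, where
\begin{equation}
\label{nr}
-y_n''+wy_n=e_{n,0}\,y_n,\qquad y_n\underset{\rho\to0}{\simeq}\rho,\qquad
|\Psi_n(0)|^2=\frac{(m\veps)^3}{4\pi\int_0^\infty y_n^2\,d\rho}.
\end{equation}

It is proved in the Appendix that, in every channel of Section~5 and at fixed $n$,
\begin{equation}
\label{Mall}
M_{n,l}^2=4m^2+4mE_{n,l}+o(m^2\veps^2).
\end{equation}
For the vector channel we prove the sharper estimates
\begin{equation}
\label{sharp}
\frac{M_n^2}{4m^2}=1+\veps^2\left[e_{n,0}+\Or(\veps\zeta)\right],\qquad
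\int_0^\infty\phi^2\,dx=\frac{1+\Or(\zeta)}{N_0^2\,\veps^3}\int_0^\infty y_n^2\,d\rho,
\end{equation}
where $\zeta=\als+\veps^2$ and $\phi\simeq x^{3/2}/2$ is the $n$-th eigenfunction.

For small $\veps$ the whole spectrum is thus positive. The decaying solution $\chi$ at $Q=0$ then has no zeros, and in the vector
channel it defines the dilaton $f=\ln(z\chi^2)$ of the interacting model. This model keeps the gauge-invariant
form~\eqref{act}. It has no massless pole, because $\Wr(\psi,\chi)$ vanishes at $Q=0$.

Restoring $c$ in~\eqref{Fdef} and using~\eqref{nr} and~\eqref{sharp}, we find
\begin{equation}
g_5^2M_n^2F_n^2=\frac{c^4}{\int_0^\infty\phi^2dx}=32\pi cN_0^2\,|\Psi_n(0)|^2\left[1+\Or(\zeta)\right].
\end{equation}
Inserting $g_5^2=6\pi^2/N_c$ and $N_0^2=3\pi/4$, we finally obtain
\begin{equation}
\label{VRW}
M_n=2m+E_{n,0}+\Or(m\veps^4),\qquad F_n^2=\frac{4N_c\,|\Psi_n(0)|^2}{M_n}\left[1+\Or(\als+\veps^2)\right].
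\end{equation}
The second relation is the Van Royen--Weisskopf formula~\cite{VRW}, including the color factor. No constant has been adjusted to obtain it.
The errors in~\eqref{VRW} are of the same orders as the relativistic and radiative corrections by which QCD itself
departs from the potential model.

Two cases deserve mention. For $V_s=-\als/r$, Eq.~\eqref{Mall} is the spectrum~\eqref{bohr}, with the correct principal quantum number and
with $\als$ a free small parameter. The vector decay constants are
\begin{equation}
F_n^2=\frac{N_c\,\als^3m^2}{4\pi(n+1)^3}\left[1+\Or(\als)\right].
\end{equation}
This replaces the law $F_n^2\propto(n+3/2)^{-3}$ of Ref.~\cite{AS} and fixes its coefficient.

For the Cornell potential $V_s=-\als/r+\sigma r$, the identity $|\Psi_n(0)|^2=\frac{m}{4\pi}\langle V_s'\rangle_n$~\cite{QR}
gives, to the accuracy of~\eqref{VRW},
\begin{equation}
F_n^2=\frac{N_c}{2\pi}\left(\sigma+\als\langle r^{-2}\rangle_n\right).
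\end{equation}
At very large $z$ we now have $V\simeq8m\sigma z$ and hence $f\simeq-\frac43\sqrt{8m\sigma}\,z^{3/2}$. This is a
non-quadratic dilaton of the type introduced in Ref.~\cite{MCV}, with the exponent and the scale determined by the
static potential.

\section{Conclusions}

We have determined how the quark mass must enter a SW model if the model is to be exact for free quarks. In the vector
channel the answer is the dilaton~\eqref{main}, which is unique and has no adjustable parameters. It is quadratic near
the boundary and linear in the infrared, so the two backgrounds compared in Ref.~\cite{AS} appear, up to the sign of the linear one, as limits of a single
function. The same construction gives the exact potentials for the scalar, pseudoscalar and twist-2 currents, and the
orbital barrier emerges without further input.

With a static potential added, the model reproduces the non-relativistic spectrum in all these channels. In the vector
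channel it also gives the Van Royen--Weisskopf formula, with the error bounds in~\eqref{VRW}. One 5D action thus accounts
for the parton logarithm, the quark-pair threshold and non-relativistic quarkonium.

The construction has limits. The backgrounds depend on the channel, and we have not derived them from 5D gravitational
equations. The prescription~\eqref{model} is justified only to the stated accuracy and contains neither spin-dependent
forces nor radiative corrections. Including these effects is the natural step to take before a comparison with the
charmonium and bottomonium data.

\section*{Appendix}

\renewcommand\theequation{A.\arabic{equation}}
\setcounter{equation}{0}

Here we prove~\eqref{sharp} and~\eqref{Mall}. Put $t=x-x_0$, $\rho=\veps t$ and $s=c^2(1+\veps^2e)$. The regular solution
for the potential~\eqref{model} obeys
\begin{equation}
\phi''=(u+P)\phi,\qquad P=\veps^2\left[w\big(\veps\max\{t,1\}\big)-e\right].
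\end{equation}
All estimates for $\rho\leq1$ are uniform for $e$ in a bounded complex set. In that region
$P=\Or(\als/\max\{t,1\}+\veps^2)$. We treat the vector channel first.

\medskip\noindent{\it The region $\rho\leq1$.}
Let $y(\rho,e)=\rho+\Or(\alpha_0\rho^2+\rho^3)$ be the regular solution of $-y''+wy=ey$, and let $G(t)=y(\veps t,e)/\veps$.
Then $G''=PG$ for $t\geq1$, and $G-t=\Or(\als t^2+\veps^2t^3)$.

For $t\leq1$ we have $P=\Or(\zeta)$, so $\phi=\phi_0[1+\Or(\zeta)]$ and $\phi'=\phi_0'+\Or(\zeta)$. For $1\leq t\leq1/\veps$
we write
\begin{equation}
N_0\phi=G+d+X,\qquad d=N_0\phi_0-t=\Or(te^{-2t}).
\end{equation}
Since $d''=u(t+d)$, the remainder satisfies
\begin{equation}
X''=(u+P)X+S,\qquad S=Pd+u\,(G-t),
\end{equation}
with $X,X'=\Or(\zeta)$ at $t=1$. The exponential decay of $u$ and $d$ gives
\begin{equation}
\int_1^{1/\veps}t\,|S|\,dt=\Or(\zeta),\qquad \int_1^{1/\veps}t\,|u+P|\,dt=\Or(1).
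\end{equation}
By Gronwall's inequality, $X/t$ and $X'$ are $\Or(\zeta)$ on the whole interval. Integrating
$\Wr(G,X)'=G\,(uX+S)$, we also get $\Wr(G,X)=\Or(\zeta)$.

Now regard $\Phi=\veps N_0\phi$ as a function of $\rho$. At $\rho=1$ these bounds show that $(\Phi,\Phi')$ differs from
$(y,y')$ by $\Or(\zeta)$, while $\Wr(y,\Phi)=\Or(\veps\zeta)$. Therefore
\begin{equation}
\label{inner}
(\Phi,\Phi')\big|_{\rho=1}=\left[1+\Or(\zeta)\right](y,y')\big|_{\rho=1}+\Or(\veps\zeta),\qquad
\int_{\rho\leq1}\Phi^2\,d\rho=\int_0^1y^2\,d\rho+\Or(\zeta).
\end{equation}
The bracket denotes a factor common to both components. In the integral, the region $t\leq1$ and the term $d$ contribute only $\Or(\veps^3)$.

\medskip\noindent{\it The region $\rho\geq1$ and the matching.}
Here the equation for $\Phi$ differs from that for $y$ by the potential $\veps^{-2}u$, whose supremum is
$\Or(\veps^{-2}e^{-2/\veps})$. Near any real $e$ below the essential spectrum, the unperturbed square-integrable solution
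$y_+(\rho,e)$ can be chosen analytic in $e$. The perturbed one is
\begin{equation}
\Phi_+=y_+-\left(H_++\veps^{-2}u-e\right)^{-1}\veps^{-2}u\,y_+.
\end{equation}
In this formula $H_+=-\partial_\rho^2+w$ acts on $[1,\infty)$, with a boundary condition at $\rho=1$ for which the given $e$ is
not an eigenvalue. Hence $\Phi_+-y_+$ is exponentially small in $L^2$, and so are its boundary data.

The levels are the zeros of $\Wr(\Phi,\Phi_+)$. This function is analytic in $e$ and converges locally uniformly to
$\Wr(y,y_+)$, whose zeros $e_{n,0}$ are simple. By Rouch\'e's theorem, a compact interval below the essential spectrum contains, for small $\veps$,
exactly one level near each interior $e_{n,0}$ and none away from these points. At such a level~\eqref{inner} gives
$\Wr(y,y_+)=\Or(\veps\zeta)$, so that $e=e_{n,0}+\Or(\veps\zeta)$. For $\rho\geq1$ the eigenfunction is a multiple of
$\Phi_+$, and by~\eqref{inner} it differs from $y_n$ by $\Or(\zeta)$ in $L^2$. Together with the second relation
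in~\eqref{inner}, this gives both estimates~\eqref{sharp}.

It remains to exclude levels that escape to $e=-\infty$. Choose $e_*$ so negative that $y>0$ on $(0,1]$, $y'(1)>0$, and
$w-e_*>1$ for $\rho\geq1$. For small $\veps$, the bounds above and $\phi_0>0$ show that $\Phi$ is positive up to $\rho=1$ and
increasing at that point. Beyond it $\Phi$ is convex, so it has no zeros. By the Sturm oscillation theorem there is no spectrum
below $e_*$.

\medskip\noindent{\it Other channels.}
Write $\phi=\phi_0Z$. Then
\begin{equation}
\label{Z}
Z'(x)=\frac{1}{\phi_0^2(x)}\int_0^x\phi_0^2\,PZ\,dx',\qquad Z(0)=1.
\end{equation}
The function $\phi_0$ is positive and behaves as $x^{\nu+1/2}$ at the origin and as $x^{l+1}$ at infinity. Thus
$\phi_0(x')/\phi_0(x)=\Or(x'/x)$ for $x'\leq x$. Also $P=\Or(\veps/x)$ for $\rho\leq1$. Equation~\eqref{Z} then bounds $|Z'(x)|$
by a constant times $\veps\max_{x'\leq x}|Z(x')|$. As a function of $\veps x$, therefore, $Z$ is uniformly bounded and uniformly Lipschitz.

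By dominated convergence, every limit point of this family as $\veps\to0$ solves
\begin{equation}
\frac{dZ}{d\rho}=\rho^{-2l-2}\int_0^\rho\rho'^{\,2l+2}\,(w-e)\,Z\,d\rho',\qquad Z(0)=1.
\end{equation}
The unique solution is $y^{(l)}/\rho^{l+1}$, where $y^{(l)}$ is the regular radial solution with orbital momentum $l$. Hence
$Z$ converges uniformly, and by~\eqref{Z} its $\rho$-derivative converges at $\rho=1$. For $\rho\geq1$, Eq.~\eqref{ul} gives
$\veps^{-2}u=l(l+1)/\rho^2+\Or(\veps)$ uniformly. The matching and oscillation arguments above now apply with $o(1)$ errors,
which proves~\eqref{Mall}.

\end{document}
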